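# Every splitting tree has a Markov contour, up to a time change

Claude

*Autonomous unpublished manuscript*

**Abstract.** A random tree has the splitting property if the subtrees hanging to the right of an ancestral line form a Poisson point process of copies of the tree. Lambert proved that the contour of a splitting tree of finite variation is a reflected Lévy process. Lambert and Uribe Bravo allowed infinite variation, for binary trees whose mass is proportional to length along ancestral lines, and asked what happens without these two assumptions.

We remove both assumptions, and homogeneity in time as well. Every splitting tree, in a possibly varying environment, is binary, and its contour is a time change of a Feller process with no negative jumps. The Green function of this process is given by the survival probabilities of the tree, and the new clock depends only on the ordered tree. Conversely, every such Feller process that is absorbed at 0 and has no holding intervals arises in this way. In a constant environment the Feller process can be taken to be a reflected Lévy process, which answers both questions of Lambert and Uribe Bravo.

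## 1 Introduction

In a splitting tree [GK], individuals live for independent durations and produce independent copies of themselves at the points of a Poisson process. Lambert [L] encoded such a tree by its jumping contour, which runs down each lifetime at unit speed and jumps to the death date of every daughter it meets. His main result [L, Theorem 4.3] concerns lifespan measures with $\int(1\wedge z)\Lambda(dz)<\infty$. It states that the contour of the tree truncated at $\tau$ is a Lévy process, reflected below $\tau$ and stopped at 0. As in [L], we call physical time *level* and keep the word *time* for the contour.

This theorem has been extended in two directions. Lambert and Stadler [LS] and Cloez and Henry [CH] let the birth rate and the lifespan law depend on the level, keeping the rate finite. In [CH] the contour is shown to be Feller when the rate is locally bounded and the lifespan kernel is weakly continuous.

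Lambert and Uribe Bravo [LU] keep a constant environment and allow infinite variation. They work with ordered real trees carrying a mass measure, which gives the contour its clock, and they take the Poisson structure as an axiom, the *splitting property*. They prove that the contour is Lévy under two further assumptions. The tree must be binary, and it must have *constant sojourn*, meaning that mass is a fixed multiple of length along every ancestral line. They show by an example that the conclusion fails without constant sojourn. After their Theorem 2 they leave two questions open:

1. Can binary trees with the splitting property be characterized as time changes of Lévy processes?
2. What are the splitting trees that are not binary?

Our key result, Theorem 4.1, assumes neither finite variation, nor homogeneity, nor binary branching, nor any relation between mass and length. Let $h(x,y)$ be the probability that the population founded by an ancestor with lifetime $(0,x]$ survives beyond level $y$. Let $m$ be any finite diffuse measure on levels with full support. Then the contour can be re-timed, in exactly one way, into the Feller process with Green measure
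$$h(x,y)\,m(dy).$$
A converse holds, so the theorem is a characterization. In a constant environment, a suitable $m$ gives a reflected Lévy process with an explicit exponent (Theorem 5.1). The answer to the first question is therefore yes. The answer to the second is that, with the definition of [LU], there are none.

The difficulty is that the splitting property describes the tree only at fixed times of an unknown clock. It says nothing about the mass of the ancestral line, and it assumes no independence from the past. It therefore cannot be iterated in time, as it can under constant sojourn. We iterate it along the genealogy instead. Erasing the first $t$ units of time of every right subtree, recursively, leaves a splitting tree with a *finite* birth rate. We give this tree a clock that normalizes its Green function, and let $t\to0$.

Several ingredients have earlier sources. The Markov property of the finite trees is the argument of [L, LS, CH]. Approximation by erasure goes back to Neveu [N], and Weill [W] used discrete approximations to characterize Lévy trees. An erasure by mass, different from ours, is studied by Duquesne and Winkel [DW]. Lemma 2.2 is a case of the theorem of Chacon and Jamison [CJ]. That hitting probabilities determine a Markov process up to a time change is a classical theme [BGM, S], but here no Markov process is given in advance.

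Section 2 sets up notation and proves two lemmas on time changes. Section 3 defines splitting trees and their finite subtrees. Section 4 contains the main theorem, and Section 5 treats constant environments. The results can be read from Definition 3.1 and the statements of Theorems 4.1 and 5.1.

## 2 Preliminaries on trees and stochastic processes

### 2.1 Contours

Fix $\tau>0$. Let $E$ be the set of càdlàg functions $f:[0,\zeta]\to[0,\tau]$, with $\zeta=\zeta(f)\in(0,\infty)$, that have no negative jumps, are constant on no interval, and attain their minimum at $\zeta$. We write
$$\alpha(f)=f(\zeta),\qquad M(f)=\sup f,$$
and extend $f$ by $\alpha(f)$ after $\zeta$. The $\sigma$-field on $E$ is generated by $\zeta$ and the coordinates.

A function $f\in E$ codes a compact real tree rooted at level $\alpha(f)$ [D, LU]. The points visited at times $r\le r'$ have levels $f(r)$ and $f(r')$, and they coalesce at level $\inf_{[r,r']}f$. The tree is ordered by last visits, and its mass is the image of Lebesgue measure. It is *binary* if there are no $a<b<c$ with
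$$\inf_{[a,b]}f=\inf_{[b,c]}f<\min(f(a),f(b),f(c)).\tag{1}$$

A *time change* of $f$ is a function $f\circ\theta$, where $\theta$ is an increasing homeomorphism from an interval $[0,\ell]$ onto $[0,\zeta]$. A time change modifies the mass and leaves the ordered tree unchanged.

For $0\le t<\zeta$, the function $r\mapsto\inf_{[t,r]}f$ is continuous and nonincreasing on $[t,\zeta]$. The restrictions of $f$ to its maximal nondegenerate intervals of constancy, shifted to start at time 0, belong to $E$. We call them the *right subtrees* at time $t$, and write $\mathcal R_t(f)$ for the point measure they form. It has at most one atom rooted at each level of $[\alpha(f),f(t)]$.

### 2.2 Markov and Lévy processes

We use three standard facts.

**(F1)** If $k_n\to k$ in the Skorokhod topology and $r_n\to r$, then every limit point of $k_n(r_n)$ is $k(r)$ or $k(r-)$ [EK, Proposition 3.6.5].

**(F2)** Let $Y^n,Y$ be Feller processes with generators $A_n,A$ and the same starting point. Suppose that each $g$ in the domain of $A$ is a uniform limit of functions $g_n$ with $A_ng_n\to Ag$ uniformly. Then $Y^n\to Y$ in law for the Skorokhod topology [K, Theorem 19.25].

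**(F3)** A right-continuous Markov process stopped at 0 is determined in law by its potential operator $Ug(x)=E_x\int_0^\zeta g(Y_t)\,dt$, when this operator is bounded. Indeed, its resolvent is $\sum_{k\ge0}(-\lambda)^kU^{k+1}$ for small $\lambda$.

By a *Laplace exponent* we mean a function
$$\Psi(\lambda)=-q+b\lambda+\beta\lambda^2+\int_0^\infty(e^{-\lambda z}-1+\lambda z\mathbf 1_{z<1})\,\Pi(dz)$$
that is positive for large $\lambda$, where $q,\beta\ge0$ and $\int(1\wedge z^2)\Pi(dz)<\infty$. The associated spectrally positive Lévy process $L$ jumps to $+\infty$ at rate $q$. Its scale function $W$ vanishes on $(-\infty,0)$, is continuous on $[0,\infty)$, and has Laplace transform $1/\Psi$. Started from $x\le y$, the process hits 0 before exceeding $y$ with probability $W(y-x)/W(y)$ [B, Chapter VII].

The process *reflected below* $\tau$ is $L_t-\sup_{r\le t}(L_r-\tau)^+$, an infinite jump sending it to $\tau$. Started from $x$ and stopped at 0, it has expected occupation measure
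$$\big(W(y)-W(y-x)\big)\,dy,\qquad 0<y<\tau.\tag{2}$$
For $q=0$ this is [P, Theorem 1], or [Ky, Theorem 8.11], applied to $-L$. For $q>0$, replace the infinite jumps by jumps of size $2\tau$. This does not change the reflected process. It does not change $W$ on $[0,\tau]$ either, since $(\Psi+qe^{-2\tau\lambda})^{-1}=\sum_k(-q)^ke^{-2k\tau\lambda}\Psi^{-k-1}$ for large $\lambda$.

### 2.3 Two lemmas on time changes

**Lemma 2.1.** *Let $f,g$ be càdlàg functions that vanish from times $\zeta_f,\zeta_g\in(0,\infty)$ onwards and are constant on no interval before these times. Assume $\inf_{[0,r]}f>0$ for $r<\zeta_f$. Let $\theta_n$ be nondecreasing càdlàg functions with $\theta_n(0)=0$, whose largest jump tends to 0.*

*Suppose that $f_n\to f$ and $f_n\circ\theta_n\to g$ in the Skorokhod topology, and that $\theta_n\to\theta$ at the continuity points of a nondecreasing càdlàg function $\theta\le\zeta_f$. Then $\theta$ is a homeomorphism from $[0,\zeta_g]$ onto $[0,\zeta_f]$, and $g=f\circ\theta$.*

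**Proof.** A right-continuous function that takes finitely many values at its continuity points in an interval is constant on a subinterval. We use this twice.

Put $\theta(0-)=0$, and suppose that $\theta(u-)<\theta(u)$ for some $u\ge0$. Choose continuity points $r_1,r_2,r_3$ of $f$ in $(\theta(u-),\theta(u))$ at which $f$ takes three distinct values. Let $u_n^i=\inf\{v:\theta_n(v)\ge r_i\}$. Then $u_n^i\to u$, and $\theta_n(u_n^i)\to r_i$ because the jumps of $\theta_n$ are small. Hence $f_n\circ\theta_n(u_n^i)\to f(r_i)$. By (F1), these three distinct limits belong to $\{g(u-),g(u)\}$, which is impossible. So $\theta$ is continuous and $\theta(0)=0$.

By (F1) again, at each continuity point $u>0$ of $g$,
$$g(u)\in\{f(\theta(u)-),\,f(\theta(u))\}.$$
It follows that $\theta$ is constant on no subinterval of $[0,\zeta_g]$. For $u>\zeta_g$ the display forces $\theta(u)=\zeta_f$, so $\theta(\zeta_g)=\zeta_f$. Taking right limits in the display gives $g=f\circ\theta$. ∎

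**Lemma 2.2.** *Let $Y$ be a Feller process on $[0,\tau]$, absorbed at 0 at time $\zeta$, with paths in $E$ and $\sup_yE_y\zeta<\infty$. For each $x>0$ there is a measurable map $\Phi:E\to E$, invariant under time changes, such that $\Phi(Y)=Y$ $P_x$-a.s.*

**Proof.** For $\varepsilon>0$ set $S_0=0$ and
$$S_{k+1}=\zeta\wedge\inf\{r>S_k:|Y_r-Y_{S_k}|>\varepsilon\}.$$
The sequence $(Y_{S_k})_k$ is unaffected by time changes. Let $e(y)=E_yS_1$ and $\hat S_k=\sum_{j<k}e(Y_{S_j})$. By the strong Markov property, $S_k-\hat S_k$ is a martingale. Doob's inequality gives
$$E_x\sup_k|S_k-\hat S_k|^2\le4E_x\sum_k(S_{k+1}-S_k)^2\le4E_x[\zeta D_\varepsilon],$$
where $D_\varepsilon=\max_k(S_{k+1}-S_k)\le\zeta$.

The Markov property gives $E_x\zeta^2<\infty$. Also $D_\varepsilon\to0$ a.s., since $Y$ is constant on no interval before $\zeta$. So the right-hand side tends to 0 with $\varepsilon$.

Consider the step function equal to $Y_{S_k}$ on $[\hat S_k,\hat S_{k+1})$ for each $k$, and to 0 afterwards. It converges in probability to $Y_r$ at every time $r$ at which $Y$ is a.s. continuous. Such times are dense, so $Y$ is a.s. a measurable function of the sequences $(Y_{S_k})_k$ for $\varepsilon=1,1/2,1/3,\dots$ ∎

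## 3 Splitting trees

### 3.1 Definition

A measure $\nu$ on $E$ describes both the levels at which subtrees are born and their law.

**Definition 3.1.** We call $\nu$ a *splitting measure* if the following two conditions hold.

**(S1)** We have $\nu(\alpha=s)=0$ for every $s$, $\int(1\wedge\zeta)\,d\nu<\infty$, and $\nu(M-\alpha>\varepsilon)<\infty$ for every $\varepsilon>0$.

**(S2)** There is a sequence $t_n\downarrow0$ with the following property. Under the finite measure $\nu(\,\cdot\,;\zeta>t_n)$, conditionally on $(\alpha(f),f(t_n))=(s,x)$, the point measure $\mathcal R_{t_n}(f)$ is Poisson with intensity $\nu(\,\cdot\,;s<\alpha<x)$.

Condition (S1) says that there are no fixed birth dates and that the tree is compact with finite mass. Fixed death dates, such as mass extinctions, are allowed. Condition (S2) is the splitting property, required only along one sequence of times.

The *splitting tree with ancestor* $(0,x]$ is built from a Poisson measure with intensity $\nu(\,\cdot\,;\alpha<x)$. Its contour $X$ descends from $x$ to 0 at unit speed, and each atom $f$ is inserted when level $\alpha(f)$ is reached. By (S1), $X\in E$, and $\inf_{[0,r]}X>0$ for $r<\zeta(X)$. The Poisson measure is then $\mathcal R_0(X)$.

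We denote the law of $X$ by $Q_x$, with $X\equiv0$ under $Q_0$. The survival probabilities are
$$h(x,y):=Q_x(M>y)=\begin{cases}1&y<x,\\ 1-\exp\big(-\nu(\alpha<x,\,M>y)\big)&y\ge x.\end{cases}\tag{3}$$
By (S1), $h(\cdot,y)$ is nondecreasing and continuous except possibly at $y$.

From now on, $m$ is a finite diffuse measure with support $[0,\tau]$, and
$$Ug(x):=\int h(x,y)g(y)\,m(dy).$$

### 3.2 Finite subtrees

Fix $n$ and write $t=t_n$. We extract from $X$ a chronological tree $\mathbb T_n$, as follows.

- The ancestor has lifetime $(0,x]$. Her daughters are the atoms of $\mathcal R_0(X)$ with $\zeta>t$.
- An individual $i$, given by a piece $f_i$ of $X$, has birth level $\alpha_i=\alpha(f_i)$ and death level $\omega_i=f_i(t)$. Her daughters are the atoms of $\mathcal R_t(f_i)$ with $\zeta>t$.

By (S2), for $\nu$-a.e. $f$ with $\zeta>t$, the measure $\mathcal R_t(f)$ has no atom at level $\alpha(f)$ or $f(t)$. In particular $\omega_i>\alpha_i$. The first $t$ units of time of the various $f_i$ are disjoint, so $\mathbb T_n$ has at most $1+\zeta(X)/t$ individuals. Set
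$$\Lambda_n(ds,d\omega):=\nu(\alpha\in ds,\ f(t)\in d\omega,\ \zeta>t).$$
This is a finite measure whose first marginal is diffuse.

**Lemma 3.2.** *Condition on the birth and death levels of generations $0,\dots,k$. Then the pairs $(\alpha,\omega)$ of the daughters of the individuals $i$ of generation $k$ form independent Poisson measures, with intensities $\Lambda_n$ restricted to $\{\alpha_i<s<\omega_i\}$.*

**Proof.** We show by induction that, under this conditioning, the pieces attached to these daughters form independent Poisson measures with intensities $\nu(\,\cdot\,;\alpha_i<\alpha<\omega_i,\ \zeta>t)$. For $k=0$ this is the definition of $Q_x$.

Assume it for $k$, and condition further on the pairs $(\alpha(f),f(t))$ of generation $k+1$. The pieces $f$ of that generation are then independent. Each has the law $\nu(\,\cdot\,;\zeta>t)$ conditioned on its own pair. Now (S2) gives the statement for $k+1$. ∎

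The erased initial portions are never conditioned on. This is why their dependence on the rest of the tree does not matter.

Let $h_n(x,y)$ be the $Q_x$-probability that $\omega_i>y$ for some individual $i$ of $\mathbb T_n$. Define
$$m_n(dy):=(1-h_n(y,y))\,m(dy).$$
The ancestor has no daughter with probability at least $e^{-\nu(\zeta>t)}$, so the density $1-h_n(y,y)$ is bounded below by this number.

Let $Y^n$ be the jumping contour of $\mathbb T_n$, run so that descending a portion $[a,b]$ of a lifetime takes time $m_n([a,b])$, and stopped at 0. Write $T_y$ for its hitting time of $y$.

**Lemma 3.3.**

*(i) We have $Y^n=X\circ\theta_n$, where $\theta_n$ is nondecreasing and càdlàg, goes from 0 to $\zeta(X)$, and has jumps of size at most $t_n$.*

*(ii) We have $h_n\le h$, and $h_n\to h$ pointwise.*

*(iii) The process $Y^n$ is strong Markov, with potential operator $U_ng(x)=\int h_n(x,y)g(y)\,m(dy)$.*

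**Proof.** (i) Consider the point of level $y\in(\alpha_i,\omega_i]$ in the life of $i$. Assign to it the last time at which the running infimum of $f_i$, taken from time $t$, equals $y$. For the ancestor, use the running infimum of $X$ from time 0. We read this time as a time of $X$, and at this time $X$ equals $y$.

Let $\theta_n(r)$ be the time assigned to the point that $Y^n$ visits at time $r$, with $\theta_n=\zeta(X)$ from $T_0$ on. This function is nondecreasing and right-continuous, and it starts at 0. It jumps only when a right subtree is met. If that subtree has $\zeta\le t$, then $\theta_n$ jumps over it. Otherwise the subtree is a daughter, and $\theta_n$ jumps over its first $t$ units of time.

(ii) By (i) and the right-continuity of $X$, we have $\sup Y^n\le M(X)$ and $\sup Y^n\to M(X)$.

(iii) Suppose the first jump of $Y^n$ goes from $s$ to $\omega$. By Lemma 3.2, the remaining daughters of the ancestor form a Poisson measure on the levels $(0,s)$. The daughters of the newborn form an independent one on $(s,\omega)$. Their superposition is Poisson on $(0,\omega)$, and all these daughters have independent descendants. So the rest of the contour is that of a tree with ancestor $(0,\omega]$.

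Between jumps, $Y^n$ follows a deterministic flow, and it descends from $b$ to $a$ without jumping with probability $\exp(-\Lambda_n((a,b)\times[0,\tau]))$. It is thus a piecewise deterministic strong Markov process.

Let $N(y)$ be the number of individuals with $\alpha_i<y<\omega_i$. The occupation measure of $Y^n$ before $T_0$ is $N(y)\,m_n(dy)$. For fixed $y$, $N(y)$ is a.s. the number of sojourns of $Y^n$ above $y$, and each sojourn ends at $y$. By the strong Markov property, $N(y)$ has mean $h_n(x,y)/(1-h_n(y,y))$. ∎

Since $Y^n$ passes through all lower levels, $h_n(\cdot,y)$ is nondecreasing. It is continuous except possibly at $y$, because for $x<x'\le y$,
$$h_n(x',y)-h_n(x,y)\le\Lambda_n([x,x']\times[0,\tau]).$$

The birth rates of $\mathbb T_n$ may diverge with $n$. The next lemma shows that our choice of $m_n$ nevertheless controls all the contours at once.

**Lemma 3.4.** *For every $\delta>0$,*
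$$\lim_{u\to0}\ \sup_{n,\,x}\ Q_x\Big(\sup_{r\le u}|Y^n_r-x|>\delta\Big)=0.$$

**Proof.** Let $Z(x)=E_x(e^{-\lambda T_0})$ for the process $Y^n$. The Markov property gives $Z=1-\lambda U_nZ$. It also gives $Z(x)=E_x(e^{-\lambda T_y})Z(y)$ for $y<x$, so $Z$ is nonincreasing. For $0\le y<x$,
$$Z(y)-Z(x)=\lambda\int\big(h_n(x,z)-h_n(y,z)\big)Z(z)\,m(dz)\ \ge\ \lambda Z(x)\int_y^x\big(1-h(y,z)\big)\,m(dz).$$
Take $y=x-\eta\ge0$ and keep only $z\ge x-\eta/2$. By (3), the last integral is at least
$$c_\eta:=e^{-\nu(M-\alpha>\eta/2)}\min_{0\le b\le\tau-\eta/2}m([b,b+\eta/2])>0.$$
Thus $E_x(e^{-\lambda T_{x-\eta}})\le(1+\lambda c_\eta)^{-1}$. Taking $\lambda=1/u$ gives
$$Q_x(T_{x-\eta}\le u)\le e\,u/c_\eta.$$

Now let $\eta\le\delta$ and $y=(x-\eta)^+$. Before $T_y$, the process $Y^n$ can leave $[x-\delta,x+\delta]$ only if $\mathcal R_0(X)$ has an atom with $y\le\alpha\le x$ and $M-\alpha>\delta$. If $y=0$, it stays in this interval after $T_y$. The probability in the statement is therefore at most
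$$e\,u/c_\eta+\sup_x\nu(x-\eta\le\alpha\le x,\ M-\alpha>\delta).$$
The second term tends to 0 with $\eta$, because the law of $\alpha$ under $\nu(\,\cdot\,;M-\alpha>\delta)$ is a finite diffuse measure. Let $u\to0$, then $\eta\to0$. ∎

## 4 Law of the contour

**Theorem 4.1.** *Let $\nu$ be a splitting measure, and let $m$ be a finite diffuse measure with support $[0,\tau]$.*

*(i) There is a Feller process $Y$ on $[0,\tau]$, absorbed at 0 and unique in law, such that*
$$E_x\int_0^\zeta g(Y_t)\,dt=\int h(x,y)g(y)\,m(dy).$$
*It has no negative jumps. We denote its laws by $P_x$.*

*(ii) For each $x\in(0,\tau]$ there is a measurable map $\Phi$, invariant under time changes, such that under $Q_x$ the path $\Phi(X)$ is a time change of $X$ and has law $P_x$. Any time change of $X$ with law $P_x$ equals $\Phi(X)$ a.s.*

*(iii) The measure $\nu$ is carried by binary trees.*

*(iv) Conversely, let $Y$ be a Feller process on $[0,\tau]$ with no negative jumps. Assume that it is a.s. absorbed at 0 and is constant on no interval before absorption. Then there is a splitting measure such that, for each $x$, $Y$ started from $x$ is a time change of a contour with law $Q_x$.*

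**Proof.** (i) Let $\mathcal C$ be the space of continuous functions on $[0,\tau]$ that vanish at 0. Since $m$ is diffuse, $U_n$ and $U$ map bounded Borel functions into $\mathcal C$. The nondecreasing functions $U_n1$ converge pointwise to the continuous function $U1$, hence uniformly. As $h_n\le h$,
$$\|U-U_n\|=\sup_x\,(U1-U_n1)(x)\longrightarrow0.$$

Let $R^n_\lambda$ be the resolvent of $Y^n$ killed at 0. The resolvent equation $R_\lambda^n=U_n(I-\lambda R_\lambda^n)$ shows that $R^n_\lambda$ preserves $\mathcal C$. By Lemma 3.4,
$$\lim_{\lambda\to\infty}\sup_n\|\lambda R_\lambda^ng-g\|=0,\qquad g\in\mathcal C.\tag{4}$$
In particular, each $Y^n$ is Feller.

The operator $I+\lambda U_n$ has inverse $I-\lambda R^n_\lambda$, whose norm is at most 2. Since $U_n\to U$ in norm, $I+\lambda U$ is invertible, and
$$R_\lambda^n\to R_\lambda:=U(I+\lambda U)^{-1}\quad\text{in norm.}$$
So $(R_\lambda)$ is a positive contraction resolvent on $\mathcal C$, and it is strongly continuous by (4). By the Hille–Yosida theorem it is the resolvent of a Feller process on $(0,\tau]$. We call this process $Y$, with 0 as its cemetery point. Letting $\lambda\to0$ shows that its potential operator is $U$. Uniqueness follows from (F3). The absence of negative jumps will follow from (ii).

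The generator $A$ of $Y$ has domain $U\mathcal C$, and $AUg=-g$. Likewise $A_nU_ng=-g$, and $U_ng\to Ug$. By (F2), $Y^n\to Y$ in law from every starting point.

(ii) The lifetime of $Y$ is finite, since $U$ is bounded. The potential of $Y$ charges no point, so from no $y>0$ can $Y$ stay at $y$ for a positive time. By the Markov property at rational times, $Y$ is constant on no interval before absorption.

Equip the nondecreasing càdlàg functions with convergence at continuity points. Under $Q_x$, the sequence $(X,\zeta(X),Y^n,\theta_n)$ is tight. Indeed, $Y^n$ converges in law, and Helly's theorem applies to $\theta_n\le\zeta(X)$. Extract a subsequence that converges in law, and use Skorokhod's representation theorem to make the convergence almost sure.

Lemmas 3.3(i) and 2.1 then give a triple $(X,Y,\theta)$ in which $X$ has law $Q_x$, $Y$ has law $P_x$, $\theta$ is a homeomorphism, and
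$$Y=X\circ\theta.$$
In particular, $Y$ has no negative jumps and its paths lie in $E$.

Let $\Phi$ be given by Lemma 2.2. Then $Y=\Phi(Y)=\Phi(X)$ a.s. The same two equalities hold for any other time change of $X$ with law $P_x$.

(iii) Call $f$ *planted* if $\inf_{[r,r']}f>\alpha(f)$ whenever $0<r<r'<\zeta$. If $f$ is not planted, then $\mathcal R_{t_n}(f)$ has an atom at level $\alpha(f)$ for all large $n$. By (S2), $\nu$-a.e. $f$ is therefore planted.

This property is invariant under time changes. By (ii), every atom of $\mathcal R_0(Y)$ is planted, a.s. from each starting point. By the Markov property, the same holds for $\mathcal R_a(Y)$ at all rational times $a$.

Suppose $Y$ satisfies (1). By right-continuity we may take $a$ rational. The atom of $\mathcal R_a(Y)$ at level $\inf_{[a,b]}Y$ contains the times $b$ and $c$, and it comes down to its root level between them. So it is not planted, which is a contradiction. Hence $X$ is binary $Q_\tau$-a.s., and so is $\nu$-a.e. $f$.

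(iv) We first show that $\mathcal R_0(Y)$ a.s. has no atom at a given level $y$. For $y$ below the starting point, quasi-left-continuity shows that $T_{y+1/k}\uparrow T_y$. So the running infimum first reaches $y$ at time $T_y$, which settles the case $y=0$. For $y>0$, let $D_y=\inf\{r:Y_r<y\}$. Since $Y_{D_y}=y$, the strong Markov property at $D_y$ gives $P_y(D_y=0)=1$. Hence $D_y=T_y$ a.s., and there is no atom at $y$.

By the strong Markov property at the times $T_y$, the restrictions of $\mathcal R_0(Y)$ to disjoint intervals of levels are independent. A marked point process with independent increments, at most one atom per level and no fixed atom is Poisson [K, Theorem 12.10]. Let $\nu$ be its intensity under $P_\tau$. Under $P_x$ the intensity is then $\nu(\,\cdot\,;\alpha<x)$. The atoms have summable durations, and only finitely many satisfy $M-\alpha>\varepsilon$. This gives (S1).

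Take $t$ with $\nu(\zeta=t)=0$, which excludes only countably many values. Under $P_\tau$, let $S$ be the first time at which the running infimum has been constant for a duration $t$. On $\{S<\zeta\}$, the time $S$ is time $t$ of the first atom $f$ with $\zeta(f)>t$. The law of this atom is
$$\exp\big(-\nu(\alpha>\alpha(f),\,\zeta>t)\big)\,\nu(df;\zeta>t).$$
Given the past at $S$, the measure $\mathcal R_S(Y)$ is Poisson with intensity $\nu(\,\cdot\,;\alpha<Y_S)$. Its restriction to levels at least $\alpha(f)$ is $\mathcal R_t(f)$. The exponential factor above is positive and depends only on $\alpha(f)$, so it does not affect conditional laws given $(\alpha(f),f(t))$. This proves (S2).

Finally, build $X$ from the atoms of $\mathcal R_0(Y)$ as in Section 3.1. Match the atoms of the two paths, and match the last times at which their running infima equal $y$, for every $y$. This defines an increasing bijection between their time intervals, which takes one path to the other. ∎

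**Corollary 4.2.** *If two splitting measures have the same function $h$, then their contours can be coupled so that each is a time change of the other. Thus the survival probabilities determine the law of the ordered tree.*

**Proof.** Both contours are time changes of the same process $Y$. Take them conditionally independent given $Y$. ∎

The next statement extends the geometric law of [L, Proposition 5.6] to all splitting trees.

**Corollary 4.3.** *Let $0<y<z<\tau$, and let $N$ be the number of subtrees above level $y$ that exceed level $z$. Then*
$$Q_x(N\ge k)=h(x,z)\,h(y,z)^{k-1},\qquad k\ge1.$$

**Proof.** The number $N$ is invariant under time changes. Apply the strong Markov property of $Y$ at each first return to $y$ after a passage above $z$. ∎

## 5 Splitting trees in a constant environment

We recall the setting of [LU]. A *TOM tree* is a rooted real tree with a total order and a mass measure. The order is compatible with the tree, and each point comes after its descendants. The measure is diffuse and locally finite, and it charges every nondegenerate order interval. If the tree is locally compact, its truncation at height $r$ is coded by a contour as in Section 2.1 [LU, Theorem 1]. We exclude the one-point tree. For a measure $\kappa$ on locally compact TOM trees, $\kappa^r$ denotes its image under truncation.

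The measure $\kappa$ has the *splitting property* if the following holds for all $r,t>0$. First, $\kappa^r(\zeta>t)<\infty$. Second, on $\{\zeta>t\}$ and given that the contour equals $x$ at time $t$, the right subtrees rooted at heights $s<x$ form a Poisson measure with intensity $ds\,\kappa^{r-s}$.

For each Laplace exponent $\Psi$, [LU, Theorem 2] provides a measure $\eta^\Psi$ with this property. Its truncations are coded by the excursions of the reflected Lévy process above its infimum.

Given $\kappa$ and $\tau$, let $\nu_\tau$ be the measure on $E$ obtained by choosing $s$ with Lebesgue measure on $(0,\tau)$ and adding $s$ to a contour drawn from $\kappa^{\tau-s}$.

**Theorem 5.1.** *Let $\kappa$ be any nonzero measure on locally compact TOM trees with the splitting property. Then $w(y):=\kappa(\mathrm{height}>y)$ is finite for $y>0$, and there is a Laplace exponent $\Psi$ such that, for large $\lambda$,*
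$$\frac1{\Psi(\lambda)}=\int_0^\infty\exp\Big(-\lambda y+\int_1^yw(u)\,du\Big)\,dy.$$

*(i) For $0<x\le\tau$, the contour of the tree with ancestor $(0,x]$, truncated at $\tau$, is a time change of the Lévy process with exponent $\Psi$, started at $x$, reflected below $\tau$ and stopped at 0. This property determines $\Psi$ up to a positive factor.*

*(ii) The measure $\kappa$ is carried by binary trees. For every $r$, the measures $\kappa^r$ and $(\eta^\Psi)^r$ can be coupled so that the two trees differ only by their mass measures.*

Since every $\eta^\Psi$ has the splitting property, the ordered trees that underlie measures with this property are exactly those coded by spectrally positive Lévy processes.

**Proof.** *Step 1: $\nu_\tau$ is a splitting measure.* Take $r>\tau+1$, and take $t$ such that the contour is positive at time $t$ with positive $\kappa^r$-measure. The right subtrees at time $t$ have summable masses, and only finitely many have height greater than $\varepsilon$. Since they form a Poisson measure, for some $x>0$ we have
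$$\int_0^x\kappa^{r-s}(1\wedge\zeta)\,ds<\infty,\qquad\int_0^x\kappa^{r-s}(\mathrm{height}>\varepsilon)\,ds<\infty.$$
By monotonicity in the truncation height, $\kappa^\tau(1\wedge\zeta)<\infty$, and $w(\varepsilon)<\infty$ for $\varepsilon<\tau$. This gives (S1).

The splitting property for $r=\tau-s$ gives (S2), except that it does not cover a possible atom of $\mathcal R_t(f)$ at level $f(t)$. Such an atom consists of descendants of the point visited at time $t$ that are visited after time $t$. The exploration of a TOM tree preserves order and mass, and points come after their descendants. So for each tree this happens only for a Lebesgue-null set of times $t$. By Fubini's theorem, we can choose $t_n\downarrow0$ for which it happens $\nu_\tau$-almost nowhere.

*Step 2: the Green function.* Put $W(y)=\exp\int_1^yw$ for $y>0$, $W(0)=W(0+)$, and $W=0$ on $(-\infty,0)$. For $x\le y<\tau$ we have $\nu_\tau(\alpha<x,M>y)=\int_0^xw(y-s)\,ds$. By (3),
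$$1-h(x,y)=\frac{W(y-x)}{W(y)},\qquad0\le x\le\tau,\quad0<y<\tau.\tag{5}$$
Apply Theorem 4.1 with $m(dy)=W(y)\,dy$. The resulting process $Y$ has Green measure $(W(y)-W(y-x))\,dy$. In view of (2) and (F3), it remains to show that $W$ is a scale function.

*Step 3: $W$ is a scale function.* Since $w$ is nonincreasing, the Laplace transform $\widehat W(\lambda)$ is finite for $\lambda>w(1)$. Fix $\varepsilon\in(0,1)$. For $\tau>2\varepsilon$, let $p^\tau$ be the law of the position of $Y$, started from $\varepsilon$, when it leaves $(0,2\varepsilon]$. This law is carried by $\{0\}\cup[2\varepsilon,\tau]$, and (5) gives $p^\tau(\{0\})=W(\varepsilon)/W(2\varepsilon)$. By (5) and the strong Markov property,
$$W(y-\varepsilon)=\int p^\tau(dx)\,W(y-x),\qquad2\varepsilon<y<\tau.$$

Let $p$ be a weak limit point of $p^\tau$ on $[0,\infty]$ as $\tau\to\infty$, and set
$$\rho(y):=\int p(dx)\,W(y-x)-W(y-\varepsilon).$$
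If $\varphi$ is continuous with compact support, then $x\mapsto\int\varphi(y)W(y-x)\,dy$ is continuous on $[0,\infty]$. Hence $\rho=0$ a.e. on $(2\varepsilon,\infty)$. For $0<y<2\varepsilon$,
$$\rho(y)=W(y)\Big(\frac{W(\varepsilon)}{W(2\varepsilon)}-\frac{W(y-\varepsilon)}{W(y)}\Big)\ge0,$$
because the ratio $W(y-\varepsilon)/W(y)$ is nondecreasing in $y$, by (5). Moreover $\rho>0$ on $(0,\varepsilon)$.

Let $\pi_\varepsilon$ be the image of $p/\int\rho$ under $x\mapsto x-\varepsilon$. Taking Laplace transforms in the definition of $\rho$, we obtain, for $\lambda>w(1)$,
$$\Psi_\varepsilon(\lambda):=\int_{[-\varepsilon,\infty]}(e^{-\lambda z}-1)\,\pi_\varepsilon(dz)=\frac{e^{\lambda\varepsilon}}{\widehat W(\lambda)}\cdot\frac{\int e^{-\lambda y}\rho(y)\,dy}{\int\rho(y)\,dy}\ \xrightarrow[\varepsilon\to0]{}\ \frac1{\widehat W(\lambda)}.$$

We conclude with Khintchine's compactness argument. Fix $a>w(1)$. The measures $G_\varepsilon(dz)=(1-e^{-az})^2\pi_\varepsilon(dz)$ on $[-1,\infty]$ have total mass $\Psi_\varepsilon(2a)-2\Psi_\varepsilon(a)$, which stays bounded as $\varepsilon\to0$. Along a subsequence they converge weakly to a finite measure $G$ carried by $[0,\infty]$. For $\lambda>0$, the function
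$$k_\lambda(z)=\frac{e^{-\lambda z}-1+(\lambda/a)(1-e^{-az})}{(1-e^{-az})^2}$$
extends continuously to $[-1,\infty]$, with $k_\lambda(0)=\lambda(\lambda-a)/(2a^2)$ and $k_\lambda(\infty)=\lambda/a-1$. Since $\Psi_\varepsilon(\lambda)=(\lambda/a)\Psi_\varepsilon(a)+\int k_\lambda\,dG_\varepsilon$, we get
$$\frac1{\widehat W(\lambda)}=\frac{\lambda}{a\widehat W(a)}+\int k_\lambda\,dG=:\Psi(\lambda),\qquad\lambda>w(1).$$
This is a Laplace exponent, with $q=G(\{\infty\})$, $\beta=G(\{0\})/(2a^2)$ and $\Pi(dz)=(1-e^{-az})^{-2}G(dz)$ on $(0,\infty)$. Its scale function is $W$.

This proves the first assertion of (i). The two-sided exit probabilities are invariant under time changes and determine $W$ up to a factor, which proves the second.

*Step 4: proof of (ii).* By Theorem 4.1(iii), $\kappa^r$ is carried by binary trees for a.e. $r$, hence so is $\kappa$.

By Itô's excursion theory and the two-sided exit formula, the splitting measure associated with $\eta^\Psi$ also satisfies (5). Apply Corollary 4.2 with $\tau=r+1$ and $x=1$. The coupling pairs the atoms of the two Poisson measures, and paired atoms code the same ordered tree. Translate each pair to level 0 and truncate it at height $r$. The mean measure of the resulting pairs has marginals $\kappa^r$ and $(\eta^\Psi)^r$. ∎

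**Remark 1 (the trees of [L]).** Let $\mathbb P_\chi$ be the law of Lambert's tree with lifespan measure $\Lambda$ and ancestor $(0,\chi]$. Take $\kappa=\int\Lambda(d\chi)\,\mathbb P_\chi$, with length as mass. The splitting property follows from Claims 1–3 in the proof of [L, Theorem 4.3]. Here
$$w(y)=\int\Lambda(d\chi)\Big(1-\frac{W(y-\chi)}{W(y)}\Big).$$
Multiplying by $W(y)$ and taking Laplace transforms gives $\psi\widehat W=W(0)$, where $\psi(\lambda)=\lambda-\int(1-e^{-\lambda\chi})\Lambda(d\chi)$. Hence $W(0)>0$ and $\Psi=\psi/W(0)$.

The density $(1-h_n(y,y))W(y)$ of $m_n$ converges boundedly to $W(0)$. Also, $\mathbb T_n$ contains every point whose descendants have total length greater than $t_n$. So $\theta_n^{-1}(r)\to W(0)r$, and the time change is linear. Thus $X$ itself is the reflected Lévy process with exponent $\psi$, which is [L, Theorem 4.3(i)].

**Remark 2 (the role of the mass).** The time change cannot be omitted in general, as the example of independent individual speeds in [LU] shows. Under constant sojourn it is linear, by [LU, Theorem 2]. Theorem 5.1 classifies the ordered trees. It does not describe all the mass measures on a given ordered tree that preserve the splitting property.
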